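\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\cn}{{\rm cn}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\LARGE{\bf All Real Bounded Travelling Waves of the Nonlocal mKdV and Hirota Equations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all real bounded travelling waves of the nonlocal modified
Korteweg-de Vries (mKdV) equation, and all bounded travelling waves of the
nonlocal Hirota equation that have a real envelope. In the attractive case
every profile is even, or a constant plus an odd function, and so comes from
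the local mKdV equation. In the repulsive case there are further waves with
neither symmetry. We give a necessary and sufficient condition for them, show
that they are all periodic, and construct infinitely many two-parameter
families, labelled by primitive vectors of the hexagonal lattice. These waves
have no local counterpart, and the generic member of each family is not an
elliptic function.
\end{abstract}

\section{Introduction}

The integrable nonlocal nonlinear Schr\"odinger (NLS) equation of Ablowitz and
Musslimani \cite{am1} was soon followed by nonlocal mKdV \cite{am2} and Hirota
\cite{cen} equations. Solitons of the nonlocal mKdV equation are now known on
vanishing \cite{ji,gur}, constant \cite{zh} and oscillating step-like
\cite{ryb} backgrounds.

Khare and Saxena \cite{ks2,ks} obtained many travelling waves by substituting
elliptic and elementary functions. Their paper \cite{ks} lists 26 solutions of
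the nonlocal mKdV equation and 20 of the nonlocal Hirota equation, and compares
them with solutions of the local equations. They point out that there is no
assurance that such lists are exhaustive. Every bounded real profile in their
lists is even or odd, and for such a profile the nonlocal equation reduces to
a local one.

For the nonlocal NLS equation, Xu, Chen, Li and Meng \cite{xu} reduced the
general stationary solution to elliptic functions. The mKdV and Hirota
problems are harder, because their spectral curve has genus two. Matveev and
Smirnov \cite{ms,sm} constructed finite-gap solutions of nonlocal equations of
the AKNS hierarchy, and found conditions on the curve that remove exponential
growth. For the local real mKdV equation the travelling waves are completely
known \cite{cp,ap}. There the genus two curve is defined by an even polynomial
and the waves are elliptic. To our knowledge it has not been decided whether
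the nonlocal equation has real bounded travelling waves whose curve lacks this
symmetry.

The purpose of this paper is to settle this question and so to complete the
classification of real profiles. We assume only that the profile is bounded,
and we include all degenerate spectral curves. The answer depends on the sign
of the nonlinearity: such waves do not exist in the attractive case, and form
infinitely many families in the repulsive case. We use the classical
description of hyperelliptic Jacobians by triples of polynomials
\cite{mum,prev}, and Lyapunov exponents and rotation numbers in the manner of
Johnson and Moser \cite{jm}.

The paper is arranged as follows. In Sec.~2 we list the symmetric waves and
show that the attractive equation has no others. In Sec.~3 we present the new
waves of the repulsive equation and compare them with the local ones. Sec.~4
treats the Hirota equation, and Sec.~5 lists open problems. The three longer
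proofs are in Appendices A, B and C.

\section{Symmetric Solutions of the Nonlocal mKdV Equation}

The nonlocal mKdV equation is
\be\label{mkdv}
u_t+u_{xxx}+6g\,u(x,t)\,u(-x,-t)\,u_x=0\,,
\ee
where $g=1$ is the attractive and $g=-1$ the repulsive case. The local
equation has $u^2$ in place of $u(x,t)u(-x,-t)$. Let $u=\phi(\xi)$,
$\xi=x-vt$, with $\phi$ and $v$ real. Put $\chi(\xi)=g\phi(-\xi)$ and
$\rho=\phi\chi$. Then
\be\label{sys}
\phi'''+(6\rho-v)\phi'=0\,,\qquad \chi'''+(6\rho-v)\chi'=0\,.
\ee
Write $\phi_j=\phi^{(j)}(0)$ for $j=0,1,2$. By uniqueness, the solution of
(\ref{sys}) with $\chi^{(j)}(0)=(-1)^jg\phi_j$ satisfies
$\chi(\xi)=g\phi(-\xi)$. Thus profiles are analytic and are labelled by
$(v,\phi_0,\phi_1,\phi_2)$. We call a profile \emph{bounded} if it exists and
is bounded on all of $\R$. The Wronskian
\be\label{W}
W=\phi''\chi'-\phi'\chi''=-2g\phi_1\phi_2
\ee
is constant. We call the wave \emph{symmetric} if $W=0$ and \emph{asymmetric}
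otherwise. The symmetric waves reduce to classical quadratures.

\medskip\noindent{\bf Solution I}

If $\phi_1=0$, the local profile with the same data is even, so it equals
$\phi$. It obeys $\phi'^2=f(\phi)=-g\phi^4+v\phi^2+C_1\phi+C_0$, where
$f(\phi_0)=0$ and $f'(\phi_0)=2\phi_2$. Weierstrass' formula gives
\be
\phi=\phi_0+\frac{6\phi_2}{12\wp(\xi)+6g\phi_0^2-v}\,,
\ee
where $\wp$ has the invariants of the quartic $f$. This is bounded exactly
when $\phi_2=0$ or $f$ has a real zero $\phi_*$ with
$(\phi_*-\phi_0)\phi_2>0$. For $g=1$ it is always bounded.

\medskip\noindent{\bf Solutions II and III}

If $\phi_2=0$, then $\phi'$ is even, since it solves a linear second order
equation with the even coefficient $6\rho-v$. So $\phi=\phi_0+q$ with $q$ odd,
and $q''=(v-6g\phi_0^2)q+2gq^3$. The nonconstant bounded solutions are
\begin{align}
g=1:\quad&\phi=\phi_0\pm b\sqrt m\,\sn(b\xi,m)\,,
&v&=6\phi_0^2-(1+m)b^2\,,\\
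g=-1:\quad&\phi=\phi_0\pm b\sqrt{m(1-m)}\,\frac{\sn(b\xi,m)}{\dn(b\xi,m)}\,,
&v&=-6\phi_0^2+(2m-1)b^2\,.
\end{align}
Here $b>0$ and $0<m<1$, and $m=1$ is allowed in the first line. In both cases
$q$ is a profile of the local equation with the opposite sign of $g$.

\medskip\noindent{\bf Completeness in the Attractive Case}

For any solution of (\ref{sys}) define the stationary AKNS polynomials
\begin{align}
F&=\phi z^2+\phi' z+\phi''+(2\rho-v)\phi\,,\nonumber\\
H&=\chi z^2-\chi' z+\chi''+(2\rho-v)\chi\,,\\
G&=z^3+(2\rho-v)z+2(\phi'\chi-\phi\chi')\,.\nonumber
\end{align}
A prime on these denotes $d/d\xi$. Eq.~(\ref{sys}) gives
\be\label{FGH}
F'=zF-\phi G\,,\qquad H'=-zH+\chi G\,,\qquad G'=2(\chi F-\phi H)\,.
\ee
Hence the polynomial
\be\label{R}
R(z)=G^2-4FH=z^6-2vz^4+c_2z^2+4Wz+c_0
\ee
does not depend on $\xi$. We denote by $S$ the compact Riemann surface of
$\mu^2=R(z)$, which is a pair of spheres if $R$ is a square. Its points at
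infinity are $\infty_\pm$, where $\mu\sim\pm z^3$. In Appendix A we prove the
following.

\begin{proposition}
If a real solution $(\phi,\chi)$ of (\ref{sys}) is bounded on $\R$ and
$W\ne0$, then $R$ has six distinct roots, none of them real.
\end{proposition}

\begin{theorem}
For $g=1$, Solutions I and II are all the real bounded travelling waves of
Eq.~(\ref{mkdv}).
\end{theorem}

\noindent{\it Proof.} At $\xi=0$ we have $H=gF$. For $g=1$ this makes
$R=(G-2F)(G+2F)$ a product of two real cubics, so $R$ has a real root. By
Proposition 1, $W=0$. $\square$

\section{New Solutions of the Repulsive Nonlocal mKdV Equation}

For $g=-1$ we get instead $R=P\bar P$, where the bar conjugates the
coefficients and
\be\label{P}
P=z^3-(2\phi_0^2+v)z-4\phi_0\phi_1
+2i\left[\phi_0z^2+\phi_1z+\phi_2-(2\phi_0^2+v)\phi_0\right]
\ee
is $G+2iF$ at $\xi=0$. Conversely, let $P$ be any monic cubic for which
$P\bar P$ has the form (\ref{R}). Comparing the coefficients of $z^5,z^4,z^3$
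shows that $P$ is given by (\ref{P}) for unique real data. Replacing $\phi$ by
$-\phi$ exchanges $P$ and $\bar P$. We may therefore assume that $P$ has an
even number of roots in the lower half-plane whenever it has no real root.

\medskip\noindent{\bf Solution IV: The General Asymmetric Wave}

Suppose $R$ has three distinct roots $w_1,w_2,w_3$ in the upper half-plane.
Put $\Omega_k=z^kdz/\mu$ and
\be
A_k=\re\int_{w_1}^{w_2}\Omega_k\,,\qquad B_k=\re\int_{w_2}^{w_3}\Omega_k\,,
\qquad I=\int_{-\infty}^{\infty}\frac{dz}{\sqrt{R(z)}}\,.
\ee
The paths are any simple arcs in the upper half-plane that meet only at $w_2$,
with a fixed branch of $\mu$ on each.

\begin{theorem}
Let $g=-1$ and $\phi_1\phi_2\ne0$. The profile is bounded if and only if the
following three conditions hold.
\begin{enumerate}
\item[(i)] $R$ has six distinct roots, and the roots of $P$ are
$\bar w_1,\bar w_2,w_3$ with $\im w_j>0$.
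\item[(ii)] There are coprime integers $n_1,n_2$, with $n_2$ odd, such that
$n_1A_0+n_2B_0=0$ and $4|A_0|>|n_2|\,I$.
\item[(iii)] For these integers, $n_1A_2+n_2B_2=0$.
\end{enumerate}
The profile is then periodic, with period $T=4|n_1A_1+n_2B_1|$. It is given by
$\phi'/\phi=-(z_1+z_2)$, where the points $Z_j=(z_j,\mu_j)$ of $S$ solve the
Jacobi inversion problem
\be\label{jac}
\sum_{j=1}^2\int_{Z_j(0)}^{Z_j(\xi)}\Omega_0=0\,,\qquad
\sum_{j=1}^2\int_{Z_j(0)}^{Z_j(\xi)}\Omega_1=\xi\,,
\ee
and start from the points where $F=0$ and $\mu=G$.
\end{theorem}

The proof is in Appendix B. Thus Solutions I, III and IV are all the real
bounded travelling waves for $g=-1$. It remains to show that conditions
(i)--(iii) can be met with $W\neq0$.

\medskip\noindent{\bf Hexagonal Families of Solution IV}

Let $b_k=\int_0^1t^k(1-t^3)^{-1/2}dt$.

\begin{theorem}
Let $g=-1$ and $v=-3/2$. Let $\eta=l_1+l_2e^{2\pi i/3}$, with $l_1,l_2$
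coprime integers and $|\eta|^2>3$, and put $\vartheta_0=6\arg\eta$. There are
real analytic functions $a=\frac12\lambda\cos\vartheta_0+O(\lambda^2)$ and
$\vartheta=\vartheta_0+O(\lambda^2)$ such that, for every small $\lambda>0$,
Eq.~(\ref{mkdv}) has a real, smooth, periodic, asymmetric wave with
\be\label{Rlam}
R=(z^2+1)^3+\lambda^2a\,(z^2+1)-\lambda^3(\cos\vartheta+z\sin\vartheta)\,.
\ee
Its period is $T=2\sqrt3\,b_0|\eta|\,\lambda^{-1/2}(1+O(\lambda))$, and for
$|\xi|\le T$
\be\label{prof}
\phi(\xi)=\frac12+2\sqrt\lambda\;
\im\!\left[\zeta(\sqrt\lambda\,\xi+X_0)-\zeta(X_0)\right]+O(\lambda)\,.
\ee
Here $\zeta$ is the Weierstrass zeta function with $g_2=0$ and
$g_3=e^{i\vartheta_0}/16$, and $X_0$ is a half-period for which $X_0+\R$
contains no pole. For all but countably many $\lambda$, the profile is not an
elliptic function.
\end{theorem}

The proof is in Appendix C. The simplest case is $\eta=3+e^{2\pi i/3}$, with
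$|\eta|^2=7$. Different values of $e^{i\vartheta_0}$ give different
polynomials (\ref{Rlam}) for small $\lambda$, so there are infinitely many
distinct families. The scaling $\phi\to b\phi(b\xi)$, $v\to b^2v$ supplies a
second parameter and every negative velocity. The last statement of the
theorem shows that no ansatz rational in $\sn$, $\cn$ and $\dn$ of a common
argument can produce these families.

In contrast to Solutions I--III, Solution IV cannot be obtained from a local
mKdV wave by translating it, rescaling it or adding a constant. If it could,
we would have $\phi'''=Q(\phi)\phi'$ for a polynomial $Q$ of degree two. Then
$Q(\phi)=v-6\rho$ would be even in $\xi$. By analyticity either
$\phi(\xi)-\phi(-\xi)$ would vanish or $\phi(\xi)+\phi(-\xi)$ would be
constant, and both give $W=0$.

\section{New Solutions of the Nonlocal Hirota Equation}

The nonlocal Hirota equation considered in \cite{ks} is
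\be\label{hir}
iu_t+\alpha\left[u_{xx}+2gu^2\tilde u\right]
+i\beta\left[u_{xxx}+6gu\tilde uu_x\right]=0\,,\qquad\tilde u=u(-x,-t)\,,
\ee
with $\alpha,\beta$ real and $\beta\ne0$. We look for solutions
\be\label{env}
u=e^{i(\omega t-kx)}\phi(x-vt)\,,\qquad \omega,k,v,\phi\ \text{real}\,,
\ee
and define $V$ by $v=\beta V-2\alpha k-3\beta k^2$. The choice $\alpha=0$,
$\beta=1$ covers solutions of Eq.~(\ref{mkdv}) with a plane wave factor.

\begin{theorem}
Let $\phi$ be bounded and nonconstant. Then (\ref{env}) solves
Eq.~(\ref{hir}) if and only if
\be\label{om}
\omega=-\alpha k^2-\beta k^3+(\alpha+3\beta k)V
\ee
and one of the following holds.

(a) $\alpha+3\beta k=0$, and $\phi$ is one of Solutions I--IV for the same
$g$, with $V$ in place of $v$.

(b) $\alpha+3\beta k\ne0$, and $\pm\phi/b$ is in the table below, with
argument $(b\xi,m)$, $b>0$ and $0<m<1$. The value $m=1$ is also allowed for
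$\dn$, $\cn$ and $\sn$.
\[
\begin{array}{c|c|c}
g&\pm\phi/b&V/b^2\\ \hline
1&\dn\,,\quad \sqrt{1-m}/\dn&2-m\\
1&\sqrt m\,\cn&2m-1\\
1&\sqrt m\,\sn&-(1+m)\\
-1&\sqrt m\,\cn/\dn&-(1+m)\\
-1&\sqrt{m(1-m)}\,\sn/\dn&2m-1
\end{array}
\]
\end{theorem}

\noindent{\it Proof.} After removal of the phase, the imaginary and real parts
of (\ref{hir}) are
\[
\phi'''+6\rho\phi'=V\phi'\,,\qquad
(\alpha+3\beta k)(\phi''+2\rho\phi)=(\omega+\alpha k^2+\beta k^3)\phi\,.
\]
This proves (a). In case (b) the second equation reads
$\phi''+2\rho\phi=C\phi$. The function $\chi$ obeys the same equation, so
$j=\phi'\chi-\phi\chi'$ is constant. Differentiating and comparing with the
first equation gives $2j\phi=(V-C)\phi'$. A bounded real exponential is
constant, so $C=V$ and $j=0$. Thus (\ref{om}) holds and $\chi$ is proportional
to $\phi$. Hence $\phi$ is even with $\phi''=V\phi-2g\phi^3$, or odd with
$\phi''=V\phi+2g\phi^3$. The table is the classical list of the bounded
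solutions of these equations, and each entry satisfies both equations above.
$\square$

The waves in (b) appear in \cite{ks}, although the term in $\beta k$ of
(\ref{om}) is printed there with the opposite sign in several places. Theorem
4 shows that no further real envelopes exist unless $k=-\alpha/3\beta$. At
that wavenumber the repulsive equation also has all the families of Theorem 3.
These are not envelopes of the local Hirota equation, whose real envelopes are
local mKdV profiles.

\section{Conclusion and Open Problems}

We have classified the bounded travelling waves with real profile of the
nonlocal mKdV and Hirota equations. For the attractive sign they all come from
the local equations. For the repulsive sign there are also infinitely many
families of periodic waves that exist only in the nonlocal problem.

Several questions remain. The criterion of Theorem 2 is exact but
transcendental, and we do not know whether every asymmetric wave lies on the
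continuation of a hexagonal family. We have not classified complex envelopes,
nor studied the stability of the new waves. It would also be interesting to
find their analogues in nonlocal lattice equations.

\section{Appendix A: Proof of Proposition 1}

Since $6\rho-v$ is bounded, Gronwall's inequality gives
$|\phi'''|\le C(|\phi'(\xi)|+|\phi''(\xi)|)$ on $[\xi-1,\xi+1]$. Taylor's
formula at $\xi\pm d$, with $d$ small and fixed, then bounds $\phi'$ and
$\phi''$. The same holds for $\chi$. So the orbit closure in $\R^6$ is
compact, and it contains a minimal invariant set $\mathcal M$. This set is
connected and has the same $R$. Let $\langle\cdot\rangle$ be the average for
an invariant probability measure on $\mathcal M$. The $\xi$-derivative of a
smooth function on $\mathcal M$ has average zero. Put
$N(z)=\langle G\rangle=z^3+O(z)$.

Exchanging $\phi$ and $\chi$ reverses the sign of $W$. We may thus assume
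$W>0$, so that
\be\label{refl}
R(z)-R(-z)=8Wz>0\qquad(z>0)\,.
\ee

\medskip\noindent{\bf The Lyapunov exponent}

Eq.~(\ref{FGH}) says that $L'=[U,L]$, where
\[
U=\begin{pmatrix}z/2&-\phi\\ \chi&-z/2\end{pmatrix},\qquad
L=\begin{pmatrix}G&-2F\\ 2H&-G\end{pmatrix},\qquad L^2=R\,.
\]
For $\mu\ne0$ let $\Pi=\frac12(1+L/\mu)$. Let $\psi\neq0$ solve $\psi'=U\psi$
and $\Pi\psi=\psi$, and let it depend holomorphically on $z$ locally. Define
$\nu$ by $\Pi\psi_z=\nu\psi$. Differentiation gives
\be\label{nu}
\psi_z=\nu\psi+\Pi_z\psi\,,\qquad \nu'={\rm tr}(\Pi U_z)=\frac{G}{2\mu}\,.
\ee
The quantity $(\log|\psi|^2)'$ depends only on $(z,\mu)$ and the point of
$\mathcal M$. Let $h(z,\mu)$ be its average. By (\ref{nu}),
$\partial_z\log|\psi|^2$ is $\nu$ plus a function on $\mathcal M$, so
$\partial_zh=N/2\mu$. Moreover $|h|\le2\sup\|U\|$, so $h$ extends harmonically
to $S\setminus\{\infty_\pm\}$, and $N\,dz/\mu$ is holomorphic there. We have
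\begin{gather}
dh=\re\frac{N\,dz}{\mu}\,,\qquad h(z,-\mu)=-h(z,\mu)\,,\qquad
h(\bar z,\bar\mu)=h(z,\mu)\,,\label{h1}\\
h=\re z+O(1/|z|)\quad\text{at }\infty_+\,.\label{h2}
\end{gather}
The second relation in (\ref{h1}) holds because the solutions for $\pm\mu$
have constant determinant, while the angle between them is a nonvanishing
function on $\mathcal M$. The third holds because $\phi,\chi$ are real.
Relation (\ref{h2}) follows from $\psi_2/\psi_1=2H/(G+\mu)=O(1/z)$.

By (\ref{h1}), $h$ vanishes at the branch points of $S$. It also vanishes over
$E$, the closure of $\{z\in\R:R(z)<0\}$.

\medskip\noindent{\bf The rotation number}

For real $z$, consider the angle through which the solution of $\psi'=U\psi$
starting at $(1,0)$ turns in time $\xi$. Let $t(\xi)$ be its average over
$\mathcal M$. The turning angles of two real solutions differ by less than
$\pi$, so $|t(\xi_1+\xi_2)-t(\xi_1)-t(\xi_2)|\le\pi$. Hence $2t(\xi)/\xi$
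converges as $\xi\to\infty$, uniformly in $z$, to a continuous function
$r(z)$.

Where $R>0$ the eigenvector $\psi$ can be taken real, and
$r=2\langle(\arg(\psi_1+i\psi_2))'\rangle$. Where $R<0$ the ratio
$\psi_2/\psi_1$ is finite and never real. Following the real solution
$\re\psi$ then gives $r=\pm2\langle(\arg\psi_1)'\rangle$, with the sign of
$-\im(\psi_2/\psi_1)$. So (\ref{nu}) yields
\be\label{r}
\frac{dr}{dz}=0\quad(R>0)\,,\qquad
\frac{dr}{dz}=\pm\frac{N}{\sqrt{-R}}\quad(R<0)\,,
\ee
with a fixed sign on each interval. For large $|z|$ an eigenvector stays close
to the first axis, so $r=0$ there.

\medskip\noindent{\bf Step 1: $S$ has at least four branch points}

Suppose $R=R_2Q^2$ with $R_2,Q$ real monic quadratics and $R_2$ squarefree.
Then $h-\re\sqrt{R_2}$ is bounded, harmonic and odd on $S$, so it vanishes. By
(\ref{h2}), $R_2$ is even. Since $R$ has no $z^5$ term, $Q$ is even too. This
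gives $W=0$, a contradiction.

Suppose $R=Q^2$. Then $Q=z^3-vz+q_0$, with $q_0\ne0$ because $W\ne0$. So every
root $c$ of $Q$ has $\re c\ne0$. Liouville's theorem gives $h=\pm\re z$. The
subset of $\mathcal M$ where $L(c)=0$ is closed and invariant, so it is empty
or all of $\mathcal M$.

If it is empty, the nilpotent matrix $L(c)$ equals $\psi\,(\psi_2,-\psi_1)$
for a solution $\psi$. Then $|\psi|^2=\|L(c)\|$ is a positive function on
$\mathcal M$. The eigenlines of $L(z)$ tend uniformly to the line of $\psi$ as
$z\to c$. Hence $h=0$ over $c$, which is false.

So $L(c)=0$ on $\mathcal M$ for every root $c$. The cubic $Q$ has at least two
distinct roots, and these must be the roots of $F$. It follows that
$\phi'=c\phi$, where $c$ is the third root. Boundedness gives $\phi=0$ on
$\mathcal M$, and again $W=0$.

Thus $R$ has at least four roots of odd multiplicity. It has at most one
multiple root, which must be real. It remains to exclude real roots. Suppose
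that they exist, and let $e_-$ and $e_+$ be the smallest and the largest. From
(\ref{refl}) and $R_z(0)=4W>0$ we get
\be\label{e}
e_-<0\,,\qquad e_-\le e_+<|e_-|\,.
\ee

\medskip\noindent{\bf Step 2: The roots are not all real}

If they were, the branch $\mu\sim z^3$ would be single-valued off $E$. The
function $\re z-h$ is then bounded and harmonic off $E$. It equals $z$ on $E$
and vanishes at infinity. So the harmonic measure of $E$ seen from infinity
has mean zero. The Green function of $\mathbb C\setminus E$ with pole at
infinity is, up to a constant, the logarithmic potential of this measure.
Hence
\be\label{green}
\mathcal G(z)=\log|z|+{\rm const}+O(|z|^{-2})\,.
\ee
We now use the standard reflection comparison of potential theory. By
(\ref{refl}), $E\cap(0,\infty)\subset-E$. So
$\mathcal G(z)-\mathcal G(-\bar z)$ is bounded and harmonic on
$\{\re z>0\}\setminus(-E)$, with nonnegative boundary values. It is positive
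at the point $-\min E$, which is not in $E$ by (\ref{refl}). Hopf's lemma in
the variable $1/z$ bounds it below by a positive multiple of $1/z$ for large
real $z$. This contradicts (\ref{green}).

\medskip\noindent{\bf Step 3: An auxiliary function}

Now $R$ has one or two roots in the upper half-plane, and they are simple. Let
$w$ be one of them. Over the closed upper half-plane put
$p=\int_w^zN\,dz/\mu$, so that $\re p=h$. Follow the real axis, passing above
the roots. By (\ref{r}), $\im p$ is constant where $R>0$. Across an interval
where $R<0$ it changes by the same amount as $r$, up to sign.

We claim that $p$ is single-valued on the part of $S$ over the upper
half-plane. With one upper root that part is a disc. With two it is an
annulus, generated by a long real segment closed by a semicircle. There is
then at most one interval with $R<0$, and $r$ vanishes at both its ends. Also
$N/\mu=\pm1+O(z^{-2})$ on the semicircle. So the period of $dp$ has zero
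imaginary part. Its real part vanishes because $h$ is single-valued.

Since $p$ is odd in $\mu$, the function $Y(z)=p/\mu$ is holomorphic in the
upper half-plane. By (\ref{h2}), for some real $\theta$,
\be\label{Y}
Y=z^{-2}+i\theta z^{-3}+O(z^{-4})\,,\qquad
\im Y=\begin{cases}\ \ \theta/\sqrt R\,,&z>e_+\,,\\
-\theta/\sqrt R\,,&z<e_-\,.\end{cases}
\ee
Where $R<0$, both $p$ and $\mu$ are imaginary, so $Y$ is real. We show that
$Y$ is real on all of $(e_-,e_+)$.

This needs proof only when there are four real roots
$e_1\le e_2\le e_3\le e_4$. The branch $\mu=\sqrt R$ on the right continues to
$\mu=\sqrt R$ on the left. So $\im p$ takes constant values $\theta$,
$\theta_0$, $-\theta$ on $[e_4,\infty)$, $[e_2,e_3]$, $(-\infty,e_1]$. Since
$r(e_1)=r(e_4)=0$ and $r(e_2)=r(e_3)$, we get
$|\theta-\theta_0|=|\theta+\theta_0|$, that is, $\theta\theta_0=0$.

Suppose $\theta_0\ne0$. Then $\theta=0$, $e_1<e_2$ and $e_3<e_4$. So $Y$
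extends by reflection to $\mathbb C\setminus[e_2,e_3]$. Its integral around
this segment vanishes, because $Y=O(z^{-2})$. But that integral is
$\pm2i\theta_0\int_{e_2}^{e_3}dz/\sqrt R$ if $e_2<e_3$, and comes from a
simple pole if $e_2=e_3$. It is nonzero in both cases. Hence $\theta_0=0$.

Next, $\theta\ne0$. Otherwise $p^2=RY^2$ would be continuous and real on the
real axis. By reflection it would be a monic quadratic polynomial, and it
would vanish at four or more branch points.

\medskip\noindent{\bf Step 4: The contradiction}

With four real roots, $\theta\neq0=\theta_0$ forces $e_1<e_2$ and $e_3<e_4$.
Also $p$ vanishes at $e_2$ and $e_3$, so $Y$ is bounded there. With two real
roots, $Y$ has at most a simple pole if $e_-=e_+$. In every case, therefore,
$(z^2-e_-^2)Y-1$ has only integrable singularities on the real axis.

Integrate this function around a large upper half-disc. By (\ref{Y}), the
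contribution of the semicircle tends to the real number $-\pi\theta$. Taking
imaginary parts and dividing by $\theta$ gives
\[
\int_{e_+}^{|e_-|}\frac{z^2-e_-^2}{\sqrt{R(z)}}\,dz
+\int_{|e_-|}^{\infty}(z^2-e_-^2)
\left[\frac1{\sqrt{R(z)}}-\frac1{\sqrt{R(-z)}}\right]dz=0\,.
\]
Both terms are negative, by (\ref{e}) and (\ref{refl}). So $R$ has no real
root, and hence no multiple root. $\square$

\section{Appendix B: Proof of Theorem 2}

By Proposition 1 we may assume that $R$ has six distinct nonreal roots, so
that $S$ has genus two.

\medskip\noindent{\bf Motion on the Jacobian}

We recall the construction of \cite{mum,prev}. Let $D(\xi)=Z_1+Z_2$ consist of
the points with $F=0$ and $\mu=G$, with $\infty_+$ counted $2-\deg F$ times.
The divisor $D$ does not contain $\infty_-$, and it is not a fibre of $z$. So
its class lies outside $\Theta=\{\infty_-+Z:Z\in S\}$.

By (\ref{FGH}), $z_1'=\mu_1/(z_1-z_2)$ and $z_2'=\mu_2/(z_2-z_1)$. Therefore
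\be\label{abel}
\sum_j\Omega_0(Z_j)=0\,,\qquad\sum_j\Omega_1(Z_j)=d\xi\,,\qquad
\sum_j\Omega_2(Z_j)=-d\log\phi\,.
\ee
The values of $\xi$ where $\phi=0$, $z_1=z_2$ or $\mu_j=0$ are isolated.
Indeed, if either of the last two held identically, (\ref{FGH}) would give $R$
a double root. So (\ref{jac}) follows by continuity.

The two lower coefficients of $G$ are determined by the linear conditions
${\rm div}(\mu-G)\ge D-\infty_+-3\infty_-$. These conditions are nonsingular
off $\Theta$, since $D$ is then not a fibre of $z$. Thus $\rho$ is a
continuous function of the class of $D$ off $\Theta$, and $D$ determines
$(F,H)$ up to the scaling $(MF,H/M)$. While $\rho$ is bounded, the equations
(\ref{sys}) are linear with bounded coefficients and cannot blow up. Hence
\emph{the profile exists on all of $\R$ if and only if the line (\ref{jac})
misses $\Theta$.}

\medskip\noindent{\bf The real lattice and the initial point}

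The part $S^+$ of $S$ over the upper half-plane is a torus with one hole. The
cycles $\delta$ and $\delta'$ around the arcs $w_1w_2$ and $w_2w_3$ form a
basis of $H_1(S^+)$. Together with their conjugates they form a basis of
$H_1(S)$. A cycle on $S$ is determined by its periods of
$\Omega=(\Omega_0,\Omega_1)$. So these periods are real exactly for the cycles
$\gamma+\bar\gamma$, and imaginary exactly for the cycles $\gamma-\bar\gamma$,
with $\gamma\in H_1(S^+)$. The real period vectors therefore form the lattice
\[
\Lambda=4(A_0,A_1)\Z+4(B_0,B_1)\Z\,.
\]
Let $\mathcal A(D)$ be the Abel image of $D+\infty_+-w_1-w_2-w_3$, and let
$a_1,a_2,a_3$ be the roots of $P$. The identity $(\mu-P)(\mu+P)=-4iFP$ at
$\xi=0$ gives
\[
{\rm div}(\mu-P)=D(0)+a_1+a_2+a_3-2\infty_+-3\infty_-\,.
\]
Twice any branch point is equivalent to $\infty_++\infty_-$. So
$\mathcal A(D(0))$ is the image of $\sum a_j-\sum w_j$. This is $0$ if all the
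$a_j$ lie in the upper half-plane. If they are $\bar w_1,\bar w_2,w_3$, it is
the image of $(w_2-w_1)+(\bar w_2-\bar w_1)$, which is $2(A_0,A_1)$.

\medskip\noindent{\bf The real part of $\Theta$}

Cut the upper half-plane along three disjoint rays from the $w_j$ to infinity,
and take $\mu=\sqrt R$ on the real axis. Cauchy's theorem gives
$\int_\R\Omega=2\sum_j\int_{w_j}^\infty\Omega$, taken along the right banks.
These banks end at $\infty_+,\infty_-,\infty_+$ in turn. Thus
$\mathcal A(\infty_-+\infty_+)=\frac12\int_\R\Omega$.

The class of $\infty_-+Z$ is invariant under conjugation only if $Z$ is a real
point. For $Z=(x,\pm\sqrt{R(x)})$ we obtain
\[
\mathcal A(\infty_-+Z)=\pm\frac12\left(\int_{-\infty}^x-\int_x^\infty\right)
\frac{(1,z)\,dz}{\sqrt R}\,.
\]
The first coordinate of this closed curve fills $[-I/2,I/2]$.

\medskip\noindent{\bf Regularity and boundedness}

The line (\ref{jac}) consists of real classes and is parallel to the second
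axis. It misses $\Theta$ exactly when its first coordinate lies outside
\be\label{strip}
[-I/2,I/2]+4A_0\Z+4B_0\Z\,.
\ee
This excludes $\mathcal A(D(0))=0$, and so gives (i). It also requires the
group $4A_0\Z+4B_0\Z$ to be discrete, equal to $d\Z$ say. Then
$n_1A_0+n_2B_0=0$ for coprime $n_1,n_2$, and $4|A_0|=|n_2|d$. The point
$2A_0=\pm n_2d/2$ lies outside (\ref{strip}) exactly when $n_2$ is odd and
$d>I$. This is (ii).

Under (i) and (ii), $D(\xi)$ has period $T$. So $\phi(\xi+T)=M\phi(\xi)$ for a
constant $M$. In one period $D$ traces the cycle $\pm(\gamma+\bar\gamma)$,
where $\gamma=n_1\delta+n_2\delta'$. Integrate the last equation of
(\ref{abel}), avoiding any zeros of $\phi$ by small complex detours. The
residues of $\Omega_2$ are $\pm1$, so
$M=\exp[\mp4(n_1A_2+n_2B_2)]$. The profile is bounded exactly when $M=1$,
which is (iii). $\square$

\section{Appendix C: Proof of Theorem 3}

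\noindent{\bf Existence}

A primitive vector of the hexagonal lattice whose argument is a multiple of
$\pi/6$ has $|\eta|^2=1$ or $3$. Hence $\sin\vartheta_0\ne0$. The polynomial
(\ref{Rlam}) has the form (\ref{R}), with $v=-3/2$ and
$4W=-\lambda^3\sin\vartheta$.

Near $z=i$ put $z=i\sqrt{1-\lambda s}$ and $\mu=\lambda^{3/2}y$. The curve
becomes
\be\label{y}
y^2=s^3+as-\cos\vartheta-i\sin\vartheta\sqrt{1-\lambda s}\,.
\ee
For small $\lambda>0$ and small $a$, $R$ thus has three distinct roots near
$i$. For a cycle $\gamma$ of $S^+$ let
\[
J_k(\gamma)=\oint_\gamma\frac{s^k\,ds}{y\sqrt{1-\lambda s}}\,,\qquad k=0,1\,.
\]
These are analytic in $(\lambda,a,\vartheta)$ near $(0,0,\vartheta_0)$, and
\be\label{OJ}
\oint_\gamma\Omega_0=\frac{J_0}{2i\sqrt\lambda}\,,\qquad
\oint_\gamma(\Omega_0+\Omega_2)=\frac{\sqrt\lambda\,J_1}{2i}\,.
\ee
So the two equations in Theorem 2 read $\im J_0=\im J_1=0$.

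Write $\epsilon=e^{i\vartheta}$. At $\lambda=a=0$ the curve is
$y_0^2=s^3-\epsilon$, and we denote the values of $J_k$ there by $J_k^0$. For
$\vartheta=0$, take the cycle around the roots $e^{\pm2\pi i/3}$ and its image
under $s\to e^{2\pi i/3}s$. These form a basis. Let $\gamma$ have coordinates
$(l_1,l_2)$ in it, and continue $\gamma$ in $\vartheta$. Integrating along
rays from the origin gives, for a suitable orientation,
\be\label{J0}
J_0^0=2\sqrt3\,b_0\,\eta\,e^{-i\vartheta/6}\,,\qquad
J_1^0=-2\sqrt3\,b_1\,\bar\eta\,e^{i\vartheta/6}\,.
\ee
The two phases are opposite, so both periods are real at
$\vartheta=\vartheta_0$. This is the reason for using the hexagonal lattice.

Integration by parts gives $\oint s^2ds/y_0=\oint s^2ds/y_0^3=0$ and
\be\label{parts}
\oint\frac{s\,ds}{y_0^3}=\frac{J_1^0}{3\epsilon}\,,\quad
\oint\frac{s^3ds}{y_0}=\frac{2\epsilon J_0^0}5\,,\quad
\oint\frac{s^3ds}{y_0^3}=\frac{2J_0^0}3\,,\quad
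\oint\frac{s^3ds}{y_0^5}=-\frac{2J_0^0}{27\epsilon}\,.
\ee
At $(0,0,\vartheta_0)$ we therefore have $\partial_aJ_0=-J_1^0/6\epsilon$,
$\partial_aJ_1=0$ and $\partial_\vartheta J_1=iJ_1^0/6$. Hence
\[
\det\frac{\partial(\im J_0,\im J_1)}{\partial(a,\vartheta)}
=\frac{(J_1^0)^2\sin\vartheta_0}{36}\ne0\,.
\]
The implicit function theorem gives analytic $a(\lambda)$ and
$\vartheta(\lambda)$ with $\im J_0=\im J_1=0$.

The cycles around the three pairs of roots represent the three nonzero classes
modulo $2$. As $\gamma$ is primitive, we can label the roots so that
$\gamma=n_1\delta+n_2\delta'$ with $n_2$ odd. Then $J_0^0(\delta)$ is not real
at $\vartheta_0$. So $4|A_0|=\lambda^{-1/2}|\im J_0(\delta)|\to\infty$ as
$\lambda\to0$, while $I\to2$. All the conditions of Theorem 2 hold for
$P=(z-\bar w_1)(z-\bar w_2)(z-w_3)$. Since $\Omega_1=ds/(2\sqrt\lambda\,y)$,
the formula for $T$ follows from (\ref{J0}).

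\medskip\noindent{\bf Expansion of the parameters}

Write (\ref{y}) as $y^2=y_0^2+\kappa_1s+\kappa_2s^2+O(\lambda^3)$, where
$\kappa_1=a+\frac i2\lambda\sin\vartheta=O(\lambda)$ and
$\kappa_2=\frac i8\lambda^2\sin\vartheta$. Expanding the integrands and using
(\ref{parts}), we get
\begin{gather}
J_0=J_0^0+\left(\frac\lambda2-\frac{\kappa_1}{6\epsilon}\right)J_1^0
+O(\lambda^2)\,,\qquad J_1=J_1^0+KJ_0^0+O(\lambda^3)\,,\label{exp}\\
K=\frac{3\lambda^2\epsilon}{20}-\frac{\lambda\kappa_1}6-\frac{\kappa_2}3
-\frac{\kappa_1^2}{36\epsilon}\,.\nonumber
\end{gather}
The equation $\im J_1=0$ gives $\vartheta=\vartheta_0+O(\lambda^2)$. Then
$\im J_0=0$ gives $\im(\kappa_1/\epsilon)=O(\lambda^2)$, so
$\kappa_1=\lambda\epsilon/2+O(\lambda^2)$. This is the stated expansion of
$a$. It also gives
\be\label{K}
\im K=\left(\frac3{20}-\frac1{12}-\frac1{24}-\frac1{144}\right)
\lambda^2\sin\vartheta_0+O(\lambda^3)
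=\frac{13}{720}\lambda^2\sin\vartheta_0+O(\lambda^3)\,.
\ee

\medskip\noindent{\bf The profile}

The $z^2$ coefficient of $P$ gives $\phi_0=\frac12+O(\lambda)$. At $\xi=0$ the
polynomial $4iF=P-\bar P$ has a root $z_1=w_3+O(\lambda^2)$, with
$\mu_1=P(z_1)=O(\lambda^2)$. The other root is $\bar z_1$. In the variable
$X=\sqrt\lambda\,\xi$, the coordinates $(s,y)$ of $Z_1$ obey
\[
\frac{ds}{dX}=y+O(\lambda)\,,\qquad\frac{dy}{dX}=\frac32s^2+O(\lambda)
\]
on bounded sets. They start within $O(\sqrt\lambda)$ of the third branch point
of the limiting curve.

The limiting solution is $s=4\wp(X+X_0)$, with $X_0=J_0^0(\delta)/2$. It has
no real pole, because $n_2$ is odd. By continuous dependence,
$s=4\wp(X+X_0)+O(\sqrt\lambda)$ on bounded intervals of $X$. Finally
$\phi'/\phi=-2\re z_1=-\lambda\,\im s+O(\lambda^2)$, and integration gives
(\ref{prof}).

\medskip\noindent{\bf The waves are not elliptic}

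A real elliptic function has a nonzero imaginary period. If $\phi$ is
elliptic, $D$ traces over such a period a cycle $\gamma'-\bar\gamma'$ with
$\gamma'\ne0$. Equations (\ref{abel}) and (\ref{OJ}) then give
$\sqrt\lambda\,\re J_1(\gamma')\in2\pi\Z$.

Suppose this happens for uncountably many $\lambda$. Then it happens
uncountably often with the same $\gamma'$ and the same integer, and so for all
small $\lambda$ by analyticity. Letting $\lambda\to0$ shows that the integer
is zero. Thus $J_1(\gamma')/J_1(\gamma)$ is imaginary for all small $\lambda$.

Let $\eta'$ be the lattice vector of $\gamma'$. By (\ref{J0}), $\eta'/\eta$ is
imaginary. So at $\vartheta_0$ the ratio $J_0^0/J_1^0$ equals $-b_0/b_1$ for
$\gamma$ and $b_0/b_1$ for $\gamma'$. The expansion (\ref{exp}) holds for
every cycle, and it gives
\[
\frac{J_1(\gamma')}{J_1(\gamma)}=\frac{\bar\eta'}{\bar\eta}
\left[1+\frac{2b_0}{b_1}K+O(\lambda^3)\right].
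\]
The bracket must be real, which contradicts (\ref{K}). $\square$

\end{document}
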